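\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Flips of moduli of sheaves on $\mathbb{P}^2$]{Flips of moduli of sheaves on $\mathbb{P}^2$ for arbitrary Chern classes and walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PW}{\mathcal{P}_W}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
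\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\begin{abstract}
Ohkawa described the first flip of the moduli space of stable sheaves with $c_1=1$ on $\PP^2$ by stratified Grassmann bundles. We describe the crossing of every semicircular Bridgeland wall, for every Chern character, by stratified bundles of nilpotent quiver moduli. For primitive classes we prove that the flipped space is always a small resolution in the sense of Goresky and MacPherson, with a sharp bound on the fibres, and that the flip is generically standard along each component of the exceptional locus. We determine exactly when the fibres are Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M_{\PP^2}(r,c_1,n)$ be the moduli space of semistable sheaves of rank $r$ with Chern classes $c_1$ and $c_2=n$ on the complex projective plane. For $c_1=1$, Yoshioka \cite{Y} constructed a contraction of this space which is a Grassmann bundle on each Brill--Noether locus. Ohkawa \cite{O2} obtained the contraction and its flip from one wall-crossing for modules over the Beilinson algebra,
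\begin{equation}\label{diag}
M_+\xrightarrow{\ f_+\ }M_0\xleftarrow{\ f_-\ }M_-,
\end{equation}
with $M_-=M_{\PP^2}(r,1,n)$. His main result is the following.

\begin{theo}[{\cite[Theorem~1.4]{O2}}]\label{ohk}
Let $c_1=1$ and $n\ge r+2$. The loci $M_-^i=\{\dim\Hom(\mo,E)=i\}$ and $M_+^i=\{\dim\Hom(E,\mo)=i\}$ have the same image $M_0^i$ in $M_0$, isomorphic to the open stratum for rank $r-i$. The locus $M_+^i$ is the preimage of $M_0^i$ and is a $Gr(n-r+i-2,i)$-bundle over it.
\end{theo}

It is now known that the whole minimal model program of these spaces is given by Bridgeland wall-crossing \cite{ABCH,BMW,LZ}. The effective and ample cones are computed in \cite{CHW,CH}. For primitive classes, Li and Zhao \cite{LZ} located the walls and proved that the models are smooth and irreducible. Bousseau \cite{Bo} gave an algorithm for the intersection Betti numbers in the chambers. Descriptions of the maps $f_\pm$ as precise as Theorem~\ref{ohk} have, to our knowledge, been given only for particular classes and walls; see for example \cite{ABCH,Mar}. Here we treat all classes and all semicircular walls. The remaining, vertical, wall gives the Uhlenbeck contraction, which is crepant and is not considered.

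\subsection{Main results}
For $s\in\R$ and $t>0$, let $\B_s$ be the tilt of $\Coh(\PP^2)$ at the slope $s$. Bridgeland stability on $\B_s$ is defined by
$$\nu_{s,t}=\frac{\ch_2-\frac12(s^2+t^2)\,r}{c_1-s\,r}.$$
Fix a semicircle $W=\{(s-s_0)^2+t^2=\rho^2,\ t>0\}$ with $s_0,\rho^2\in\Q$. The $\nu_{s,t}$-semistable objects with $\nu_{s,t}=s_0$ form an abelian category $\PW$ of finite length, which is the same for all $(s,t)\in W$. We call its simple objects \emph{$W$-stable}. The classes of its objects lie in the rank two lattice
$$\Lambda_W=\{\ch_2=s_0c_1+\tfrac12(\rho^2-s_0^2)\,r\}\subset K(\PP^2).$$
Put
$$\omega(u,w):=\chi(u,w)-\chi(w,u)=3\bigl(r(u)c_1(w)-r(w)c_1(u)\bigr).$$
An object of $\PW$ of class $v$ is \emph{$\pm$-semistable} if $\mp\omega([F],v)\ge0$ for all its proper non-zero subobjects $F$ in $\PW$. It is \emph{$\pm$-stable} if these inequalities are strict. This is Bridgeland stability just inside $W$ for the sign $+$, and just outside $W$ for the sign $-$.

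We obtain a diagram \eqref{diag} of projective moduli spaces $M_\bullet=M_\bullet(v)$, $\bullet\in\{+,0,-\}$, with stable loci $M^s_\bullet$. The locus $M_0^s$ is open in all three spaces. We put $d:=1-\chi(v,v)$.

A point of $M_0$ is an object $\bigoplus_{j=1}^lE_j^{\oplus m_j}$, where the $E_j$ are $W$-stable and pairwise non-isomorphic. Its \emph{type} is the unordered list $\tau=\{(u_j,m_j)\}_{j=1}^l$, where $u_j=[E_j]$. By a type we always mean the type of some point of $M_0$. Put
$$|\tau|:=\sum_jm_j,\qquad g_j:=1-\chi(u_j,u_j)\ge0 .$$
We call $u_j$ \emph{exceptional} if $g_j=0$. Let $M_0^\tau$ be the locus of points of type $\tau$, and let $M_\pm^\tau:=f_\pm^{-1}(M_0^\tau)$.

Let $Q_\tau$ be the quiver with vertices $1,\dots,l$ and $\delta_{ij}-\chi(u_i,u_j)$ arrows from $i$ to $j$. A representation of dimension vector $(d_j)$ is given the class $\sum d_ju_j$, so $\pm$-stability makes sense for it. We write $N_\pm(\tau)$ for the moduli space of $\pm$-semistable nilpotent representations of dimension vector $(m_j)$, and $N^s_\pm(\tau)$ for its stable locus.

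\begin{main}\label{main}
Let $W$ be any semicircle as above and $v$ the class of any non-zero object of $\PW$. For each type $\tau$ the following hold.
\begin{itemize}
\item[(1)] $M_0^\tau$ is smooth and irreducible of dimension $\sum g_j$. It is isomorphic to the space of tuples of pairwise non-isomorphic objects in $\prod_jM_0^s(u_j)$, modulo permutations of equal pairs $(u_j,m_j)$.
\item[(2)] The maps $M_\pm^\tau\to M_0^\tau$ are \'etale locally trivial with fibres $N_\pm(\tau)$.
\item[(3)] If $N_+^s(\tau)\ne\emptyset$, then
$$2\dim N_+^s(\tau)+4(|\tau|-1)\le d-\dim M_0^\tau .$$
Equality occurs for every value of $|\tau|$, on flips of Hilbert schemes of points.
\end{itemize}
Assume further that $v$ is primitive and $M_+\neq\emptyset$.
\begin{itemize}
\item[(4)] The maps $f_\pm$ are surjective and birational, so $f_+(M_+^\tau)=f_-(M_-^\tau)=M_0^\tau$. The map $f_+$ is a small resolution of $M_0$.
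\item[(5)] The irreducible components of $M_\bullet\setminus M_0^s$ are the closures of the strata $M_\bullet^\tau$ with $|\tau|=2$. Along these strata, \eqref{diag} is \'etale locally a standard flip or a smooth blow-down.
\item[(6)] All fibres of $f_-$ are Grassmannians if and only if every type with $|\tau|\ge2$ has the form
\begin{equation}\label{special}
\{(u,1),(w,i)\},\qquad\text{where $i=1$ or $w$ is exceptional}.
\end{equation}
For a type of this form, $N_\pm(\tau)=Gr(p_\pm,i)$, where $p_+<p_-$ are the two numbers $-\chi(u,w)$ and $-\chi(w,u)$.
\item[(7)] Put $b_j=m_j$ if $u_j$ is exceptional and $b_j=1$ otherwise. If
\begin{equation}\label{many}
b_i+b_j\le 1-\chi(u_i,u_j)\quad\text{for all }i\ne j,
\end{equation}
then each of $N_\pm(\tau)$ has exactly $(|\tau|-1)!/\prod_jm_j!$ irreducible components. They are indexed by lattice paths, and their dimensions are given in Proposition~\ref{comp}.
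\end{itemize}
\end{main}

Here \emph{small} is meant in the sense of Goresky and MacPherson: for each $e>0$, the locus where the fibre has dimension at least $e$ has codimension greater than $2e$. This is much stronger than being an isomorphism in codimension one. If \eqref{many} fails, each component of a fibre still comes from a lattice path, but we do not determine which paths give components.

Theorem~\ref{ohk} is recovered in \S\ref{examples}. There we also find flips with reducible fibres, already for $r=c_1=1$. For the first flip, part (6) takes an explicit form.

\begin{coro}\label{first}
Let $r\ge1$ and $\gcd(r,c_1)=1$. Let $\mu'$ be the largest fraction less than $c_1/r$ with denominator at most $r$. Let $w$ be the primitive class of positive rank and slope $\mu'$ whose discriminant is the least one of a stable sheaf of slope $\mu'$ and rank at most $r$. For $n\gg0$, the first flip of $M_{\PP^2}(r,c_1,n)$ is a pair of stratified Grassmann bundles if and only if $w$ is exceptional or $2r(w)>r$. This holds for all $r\le6$ and fails for $(r,c_1)=(7,5)$.
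\end{coro}

The bound (3) has consequences for all classes. Write $\overline M_\bullet$ for the closure of $M^s_\bullet$ in $M_\bullet$.

\begin{coro}\label{ic}
For any $v$ with $M_+^s\ne\emptyset$ we have $Rf_{+*}IC_{\overline M_+}\cong IC_{\overline M_0}$, and hence $IH^*(\overline M_0,\Q)\cong IH^*(\overline M_+,\Q)$. If $v$ is also primitive, the graph of $M_+\dashrightarrow M_-$ makes the integral Chow motive of $M_+$ a direct summand of that of $M_-$.
\end{coro}

The argument for (3) also works on other surfaces, with no genericity assumption on the polarization.

\begin{theo}\label{surf}
Let $X$ be a smooth projective surface, $H$ an ample divisor with $K_X\cdot H<0$, and $v$ a primitive numerical class of positive rank. Then the closure of the stable locus in the Gieseker moduli space $M_H(v)$ has a projective small resolution.
\end{theo}

Parts (1) and (2) apply the known method of local quivers \cite{LP,AL,T}, and the irreducibility in (1) follows the strategy of \cite{LZ}. The main new statements are (3)--(7). Meinhardt and Reineke \cite{MR,R2} bounded nilpotent loci by composition series and deduced smallness when the Euler form is symmetric, which is never the case at a flip. Without symmetry an error term appears. For parabolic bundles, Boden and Hu \cite{BH} conjectured that small resolutions exist nevertheless, and Hoffmann \cite{Ho} showed that this fails from rank nine on. Our observation is that on a surface the error term is the signed area of a plane polygon, and stability determines its sign.

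In \S2 we construct the local models. In \S3 we prove Main Theorem~\ref{main} and then the three statements that follow it. The Appendix contains the passage from Bridgeland stability to modules.

\medskip
\noindent\textbf{Notation.}
Strata and fibres carry their reduced structure. $Gr(p,i)$ is the Grassmannian of $i$-dimensional subspaces of $\C^p$, and a point counts as a Grassmannian. For a class of non-zero rank, $\mu=c_1/r$ and $\Delta=\mu^2/2-\ch_2/r$.

\section{Local structure of the wall-crossing}

\subsection{Semistable objects as modules}
We use the following standard facts \cite{ABCH,Mac,Mar}. The semicircular walls of a class $u$ are nested, locally finite and bounded. Outside all of them, the stable objects are the Gieseker stable sheaves if $r(u)\ge0$, and shifted derived duals of such sheaves if $r(u)<0$. The moduli spaces of these sheaves are irreducible or empty \cite{DL,Le}.

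Put $h:=c_1-s_0r$ and $x:=r/h$. A non-zero object of $\PW$ has $c_1-sr>0$ whenever $|s-s_0|<\rho$. So for classes of such objects
\begin{equation}\label{h}
h>0,\qquad h\ge\rho|r|,\qquad \omega(u,w)=3h(u)h(w)\bigl(x(u)-x(w)\bigr).
\end{equation}
The map $(r,c_1)$ embeds $\Lambda_W$ in $\Z^2$, and $x$ parametrizes the rays in the half-plane $h>0$. In particular,
\begin{equation}\label{prim}
\text{if $v$ is primitive, $u\in\Lambda_W$ and $0<h(u)<h(v)$, then $\omega(u,v)\neq0$.}
\end{equation}
Thus $M_\pm=M_\pm^s$ and $N_\pm(\tau)=N_\pm^s(\tau)$ for primitive $v$.

Let $B$ be the Beilinson algebra, whose module category is $\langle\mo(-1)[2],\mo[1],\mo(1)\rangle$. The next proposition is known \cite{O1,ABCH,LZ}; a proof is included in the Appendix.

\begin{prop}\label{mod}
\begin{itemize}
\item[(1)] Up to a shift and a twist by a line bundle, $\PW$ is the category of $\theta_0$-semistable $B$-modules, for a linear form $\theta_0$ with kernel $\Lambda_W$.
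\item[(2)] $\Ext^i(E,F)=0$ for all $E,F\in\PW$ and $i\ge2$.
\end{itemize}
\end{prop}

Replacing $t$ by $t'$ adds $\frac12(t^2-t'^2)\,r/(c_1-sr)$ to $\nu_{s,t}$. Submodules of modules of class $v$ have only finitely many classes. Hence stability near $W$ is the $\pm$-stability of \S1.

Let $R$ be the scheme of $\theta_0$-semistable module structures of class $v$ on a fixed graded vector space, and $G$ the base change group. By \cite{K} there is a good quotient $\pi\colon R\to M_0$. The scheme $R$ is smooth by Proposition~\ref{mod}~(2), so the spaces $M_\bullet^s$ are smooth of pure dimension $d$. Let $\kappa_\pm$ be the character of $G$ given by the linear form $\mp\omega(\,\cdot\,,v)$. One-parameter subgroups with a limit in $R$ correspond to filtrations in $\PW$. So King's criterion, applied over affine open subsets of $M_0$, gives
\begin{equation}\label{proj}
M_\pm=\Proj_{M_0}\bigoplus_{a\ge0}(\pi_*\mo_R)^{G,\kappa_\pm^a}.
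\end{equation}

\subsection{Local quivers}
Let $R_\tau$ be the vector space of representations of $Q_\tau$ of dimension vector $(m_j)$, and put $G_\tau=\prod\GL(m_j)$. The Euler form of $Q_\tau$ is the pull-back of $\chi$. Let $Y_0=R_\tau/\!/G_\tau$, and let $Y_\pm$ be the moduli space of $\pm$-semistable representations. The map $Y_\pm\to Y_0$ is projective, and its fibre over $0$ is $N_\pm(\tau)$.

The fixed subspace $A_\tau=R_\tau^{G_\tau}$ consists of the representations in which loops act by scalars and the other arrows by zero. It has dimension $\sum g_j$. Splitting it off from $R_\tau$ gives compatible decompositions
\begin{equation}\label{split}
Y_\bullet=A_\tau\times Y'_\bullet .
\end{equation}

\begin{prop}\label{local}
For $E\in M_0^\tau$, the pointed varieties $(M_0,E)$ and $(Y_0,0)$ have a common \'etale neighbourhood $U$ such that $M_\pm\times_{M_0}U\cong Y_\pm\times_{Y_0}U$ over $U$. Under these identifications $M_0^\tau$ corresponds to $A_\tau$, the $W$-stable objects to the simple representations, and the $\pm$-stable objects to the $\pm$-stable representations.
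\end{prop}
\begin{proof}
The orbit of $E=\bigoplus E_j^{\oplus m_j}$ is closed in $R$ and has stabilizer $G_\tau$. Its normal space is $\Ext^1(E,E)$, which is $R_\tau$ by Proposition~\ref{mod}~(2). Luna's theorem \cite{Lu} gives $U$ and a slice $S$ with
$$R\times_{M_0}U\cong G\times_{G_\tau}S,\qquad S\cong R_\tau\times_{Y_0}U.$$
The character $\kappa_\pm$ restricts to $\prod_j\det_j^{\mp\omega(u_j,v)}$ on $G_\tau$, and \eqref{proj} commutes with \'etale base change. This gives the isomorphisms. A closed orbit in $S$ has type $\tau$ exactly when its stabilizer is all of $G_\tau$. For each of the three stabilities, a point is stable exactly when its orbit is closed in the semistable locus and its stabilizer is $\C^*$. This gives the last sentence.
\end{proof}

Together with \eqref{split}, this proves Main Theorem~\ref{main}~(2) and shows that $M_0^\tau$ is smooth of pure dimension $\sum g_j$. The permutations in (1) act freely. The direct sum map from the quotient to $M_0^\tau$ is a bijective morphism of smooth varieties of the same pure dimension, hence an isomorphism. This proves (1) except for irreducibility.

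\section{Proof of Main Theorem~\ref{main}}

\subsection{Lattice paths}\label{paths}
Fix a type $\tau$ and put $k=|\tau|$. A \emph{word} is a sequence $\bj=(j_1,\dots,j_k)$ in which each vertex $j$ occurs $m_j$ times. We put
$$w_a:=u_{j_a},\qquad z_a:=w_1+\dots+w_a,\qquad \Omega(\bj):=\sum_{a<b}\omega(w_a,w_b).$$
Thus $0=z_0,z_1,\dots,z_k=v$ is a path in $\Lambda_W\subset\Z^2$. We call $\bj$ \emph{$\pm$-admissible} if $\mp\omega(z_a,v)>0$ for $0<a<k$.

Choose a basis $\xi_1,\dots,\xi_k$ of $\bigoplus\C^{m_j}$ with $\xi_a$ at the vertex $j_a$. Let $V_\bj\subset R_\tau$ be the linear space of representations in which every arrow sends each $\xi_a$ into the span of $\xi_1,\dots,\xi_{a-1}$. It is preserved by the Borel subgroup $P\subset G_\tau$ fixing this flag. So $G_\tau V_\bj$ is closed and irreducible. It consists of the nilpotent representations having a composition series with word $\bj$. If it contains a $\pm$-stable representation, then $\bj$ is $\pm$-admissible. Put
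$$D(\bj):=\dim(G_\tau\times_PV_\bj)-\dim(G_\tau/\C^*).$$

\begin{lemm}\label{dim}
We have
\begin{align}
2D(\bj)&=d-\sum_jm_jg_j-(k-1)+\Omega(\bj),\label{D}\\
h(v)\,\Omega(\bj)&=\sum_{a=1}^{k-1}\bigl(h(w_a)+h(w_{a+1})\bigr)\,\omega(z_a,v).\label{area}
\end{align}
If $\bj$ is $+$-admissible, then $\Omega(\bj)\le-3(k-1)$.
\end{lemm}
\begin{proof}
We have $\dim V_\bj=\sum_{a<b}(\delta_{j_aj_b}-\chi(w_b,w_a))$ and $\dim P=k+\sum_{a<b}\delta_{j_aj_b}$. Hence $D(\bj)=1-k-\sum_{a<b}\chi(w_b,w_a)$. On the other hand,
$$1-d=\chi(v,v)=k-\sum_jm_jg_j+2\sum_{a<b}\chi(w_b,w_a)+\Omega(\bj).$$
These two formulas give \eqref{D}.

Since $\omega=3\,r\wedge h$, we have $h\wedge\omega=0$, that is,
$$h(v)\,\omega(z,z')=h(z')\,\omega(z,v)-h(z)\,\omega(z',v).$$
Substituting this into $\Omega(\bj)=\sum_{a}\omega(z_{a-1},z_a)$ gives \eqref{area}.

Let $\bj$ be $+$-admissible and $k\ge2$. Then $\Omega(\bj)<0$ by \eqref{area}. The function $h$ increases strictly along the path, and $z_1,\dots,z_{k-1}$ lie strictly on one side of the line $\R v$. So the path and the segment from $v$ to $0$ bound a simple lattice polygon. Its area is $|\Omega(\bj)|/6$ by the shoelace formula. Its boundary contains at least $k+1$ lattice points, so by Pick's theorem its area is at least $(k-1)/2$.
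\end{proof}

The group $G_\tau/\C^*$ acts freely on stable representations. Hence $\dim N_+^s(\tau)$ is at most the maximum of $D(\bj)$ over $+$-admissible words, and
$$2\dim N_+^s(\tau)\le d-\sum_jm_jg_j-4(k-1)\le d-\dim M_0^\tau-4(k-1).$$
This is the inequality in (3). Its sharpness is shown in \S\ref{examples}.

\subsection{Irreducibility and surjectivity}

\begin{lemm}\label{irr}
For every $W$ and $v$, the locus $M_0^s$ is dense in $M_+^s$, and each $M^s_\bullet$ is irreducible or empty.
\end{lemm}
\begin{proof}
By (3), the part of $M_+^s$ over a stratum with $|\tau|\ge2$ has dimension less than $d$. Since $M_+^s$ has pure dimension $d$, the first claim follows. As $M_0^s$ is open in $M_-^s$, the property of being irreducible or empty passes from $M_-^s$ to $M_0^s$, and then to $M_+^s$. It holds in the outermost chamber, which is separated from $W$ by finitely many walls.
\end{proof}

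Applied to the classes $u_j$, this completes the proof of (1).

\begin{lemm}\label{codim}
Assume $M_0^s\ne\emptyset$ and $|\tau|\ge2$. The representations in $R_\tau$ which are not $-$-semistable form a subset of codimension at least $3$.
\end{lemm}
\begin{proof}
Consider a non-empty Harder--Narasimhan stratum whose factors have classes $v_1,\dots,v_q$, with $q\ge2$ and $x(v_1)<\dots<x(v_q)$. Its codimension is $-\sum_{a<b}\chi(v_a,v_b)$ by \cite{R1}. There are no non-zero maps from the $a$-th factor to the $b$-th for $a<b$, so $\chi(v_a,v_b)\le0$. It is enough to show $\chi(v_1,v_q)\le-3$.

Choose $e$ and $e'$ among the $u_j$ with $x(e)$ maximal and $x(e')$ minimal. Then
$$x(e')\le x(v_1)<x(v)<x(v_q)\le x(e).$$
So $v_q$ is a non-negative combination of $e$ and $v$, and $v_1$ is a non-negative combination of $v$ and $e'$. The Euler pairing of two non-isomorphic $W$-stable objects is non-positive, and $v$ is the class of a $W$-stable object. Hence the four numbers $\chi(e,v)$, $\chi(e,e')$, $\chi(v,e')$ and $\chi(v,v)=\sum m_j\chi(u_j,v)$ are non-positive. Therefore $\chi(v_q,v_1)\le0$, and
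$$\chi(v_1,v_q)=\chi(v_q,v_1)-\omega(v_q,v_1)\le-3,$$
because $\omega(v_q,v_1)$ is a positive multiple of $3$.
\end{proof}

Let $v$ be primitive and $M_+\neq\emptyset$. Then $M_0^s\ne\emptyset$ by Lemma~\ref{irr}. By Lemma~\ref{codim}, each projective map $Y_-\to Y_0$ is dominant, hence surjective. So $f_-$ is surjective, and $M_0$ is irreducible because $M_-$ is. Both maps $f_\pm$ are isomorphisms over $M_0^s$, so they are birational and surjective. Finally $M_+$ is smooth and $f_+$ is small by (3). This proves (4).

\subsection{Components of the fibres}
Cut a word into \emph{blocks}: a block is a single letter $j$ with $g_j>0$, or a maximal run of one letter $j$ with $g_j=0$. The next proposition contains (7).

\begin{prop}\label{comp}
Assume that $v$ is primitive and that $\tau$ satisfies \eqref{many}. The irreducible components of $N_\pm(\tau)$ correspond bijectively to the $\pm$-admissible words, and there are $(k-1)!/\prod m_j!$ of these. The component of $\bj$ has dimension $D(\bj)-\sum\binom b2$, where $b$ runs over the lengths of the blocks of $\bj$.
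\end{prop}
\begin{proof}
Let $\bj$ be any word and $T\in V_\bj$ a general element. The blocks define a filtration $0=L_0\subset L_1\subset\cdots$ of $T$, and every arrow maps $L_q$ into $L_{q-1}$. Consider two consecutive quotients $L_q/L_{q-1}=\C^b$ and $L_{q-1}/L_{q-2}=\C^{b'}$. The arrows between their vertices give $p$ general linear maps $\C^b\to\C^{b'}$, where $p\ge b+b'-1$. This inequality follows from \eqref{many} if the vertices differ. If they coincide, then $b=b'=1$ and the vertex has a loop.

Now $p$ general bilinear forms have no common zero on $\PP^{b-1}\times\PP^{b'-1}$. So the images of any non-zero vector of $\C^b$ span $\C^{b'}$. By induction on $q$, a subrepresentation of $L_q$ which is not contained in $L_{q-1}$ contains $L_{q-1}$. Hence the composition series of $T$ are exactly the refinements of $L_\bullet$ by complete flags in the quotients, and all of them have word $\bj$.

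It follows that the sets $G_\tau V_\bj$ are the distinct irreducible components of the nilpotent locus. It also follows that $T$ is $\pm$-stable exactly when $\bj$ is $\pm$-admissible, and that the general fibre of $G_\tau\times_PV_\bj\to G_\tau V_\bj$ has dimension $\sum\binom b2$.

It remains to count, for which we use the classical cycle lemma. By \eqref{prim}, the numbers $\omega(z_a,v)$, $0\le a<k$, are distinct. So exactly one of the $k$ cyclic rotations of a word is $\pm$-admissible, namely the one starting where $\mp\omega(z_a,v)$ is least. The rotations act freely on the $k!/\prod m_j!$ words, since $\gcd(m_j)=1$.
\end{proof}

\subsection{Stratified Grassmann bundles}\label{grass}
Let $v$ be primitive and let $\tau$ have the form \eqref{special}. Suppose $\omega(w,u)>0$; in the other case the two signs are exchanged. The only $-$-admissible word is $(w,\dots,w,u)$. Since $i=1$ or there are no loops at $w$, we have $V_\bj=\Hom(\C^p,\C^i)$ with $p=-\chi(u,w)$. An element of $V_\bj$ is $-$-stable exactly when it is surjective. Hence $N_-(\tau)\cong Gr(-\chi(u,w),i)$. Likewise the only $+$-admissible word is $(u,w,\dots,w)$, and $N_+(\tau)\cong Gr(-\chi(w,u),i)$.

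In terms of objects, the two fibres over $E'\oplus F^{\oplus i}$ consist of the extensions
\begin{equation}\label{exts}
0\to F^{\oplus i}\to E\to E'\to0,\qquad 0\to E'\to E\to F^{\oplus i}\to0
\end{equation}
given by $i$-dimensional subspaces of $\Ext^1(E',F)$ and of $\Ext^1(F,E')$. If $u$ and $w$ are primitive, universal families exist and these spaces form vector bundles on $M_0^\tau$. The universal extensions map their Grassmann bundles bijectively, hence isomorphically, onto the smooth varieties $M_\mp^\tau$.

Conversely, assume that $M_+\ne\emptyset$ and that all fibres of $f_-$ are Grassmannians. Let $|\tau|\ge2$. Then $l\ge2$, since $v$ is primitive. Scaling the arrows contracts $Y_0$ to the origin, and $Y_-\to Y_0$ is proper and equivariant for this action. So $N_-(\tau)$ and $Y_-$ have the same cohomology. By Lemma~\ref{codim}, $Y_-$ is a free quotient by $G_\tau/\C^*$ of the complement of a subset of codimension at least $3$ in a vector space. Therefore
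$$H^a(N_-(\tau),\Q)\cong H^a(B(G_\tau/\C^*),\Q)\qquad(a\le4).$$
The group $G_\tau/\C^*$ is isogenous to $(\C^*)^{l-1}\times\prod\SL(m_j)$. This gives
$$\dim H^2(N_-(\tau),\Q)=l-1,\qquad \dim H^4(N_-(\tau),\Q)=\binom l2+\#\{j\mid m_j\ge2\}.$$
For a Grassmannian these numbers are at most $1$ and $2$. So every type with $|\tau|\ge2$ is $\{(u,1),(w,i)\}$ for some $u,w,i$. If $i\ge2$ and $w$ is not exceptional, there are two non-isomorphic $W$-stable objects of class $w$. Then $\{(u,1),(w,1),(w,i-1)\}$ is a type with $l=3$, a contradiction. This proves (6).

\subsection{The exceptional locus}
Let $v$ be primitive and $M_+\neq\emptyset$. If $|\tau|=2$, then $Y'_\pm$ is the total space of $\mo(-1)^{\oplus p_\mp}$ over $\PP^{p_\pm-1}$. Here $p_+\ge1$ by (4). This is a standard flip if $p_+\ge2$, and a smooth blow-down if $p_+=1$. By Proposition~\ref{local} and (1), $M_\bullet^\tau$ is irreducible and open in $M_\bullet\setminus M_0^s$. Since $f_\pm$ are surjective, (5) follows from the next proposition.

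\begin{prop}
The union of the $M_\pm^\tau$ with $|\tau|=2$ is dense in $M_\pm\setminus M_0^s$.
\end{prop}
\begin{proof}
Take a general point of a component of $M_\pm\setminus M_0^s$, and suppose that its type $\tau$ has $k\ge3$. Every nearby point lies in $M_0^s$ or in $M_\pm^\tau$. Proposition~\ref{local} then gives a word $\bj$ and a $\pm$-stable $T\in V_\bj$ such that every non-simple representation near $T$ maps into $A_\tau\subset Y_0$. We claim:
\begin{equation}\label{claim}
\text{if $j_a\ne j_b$, $x(w_a)\ge x(w_b)$ and $\chi(w_a,w_b)\neq0$, then $\{a,b\}=\{1,k\}$.}
\end{equation}
Indeed, the hypotheses give $\chi(w_b,w_a)\le\chi(w_a,w_b)<0$, so there are arrows $\alpha\colon j_a\to j_b$ and $\beta\colon j_b\to j_a$. Add $\varepsilon$ to the matrix entry of $T_\alpha$ from $\xi_a$ to $\xi_b$, and to the entry of $T_\beta$ from $\xi_b$ to $\xi_a$. The trace along $\beta\alpha$ becomes a monic quadratic polynomial in $\varepsilon$. So for small $\varepsilon\neq0$ the new representation does not map into $A_\tau$, and it must be simple. But if $\{a,b\}\ne\{1,k\}$, then $\C\xi_1$ or the span of $\xi_1,\dots,\xi_{k-1}$ is still a subrepresentation. This proves \eqref{claim}.

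By (4), $R_\tau$ contains a simple representation, so $Q_\tau$ is strongly connected. By \eqref{prim}, $x$ is not constant on the vertices. So some arrow leaves the set of vertices where $x$ is maximal, and some arrow enters the set where it is minimal. Apply \eqref{claim} to these arrows. We find that $j_1$ and $j_k$ occur only once in $\bj$, and that $\{w_1,w_k\}=\{e,e'\}$ with $x(e)$ maximal, $x(e')$ minimal and $N:=-\chi(e,e')\ge1$.

For $1<b<k$, write $w_b=\lambda e+\lambda'e'$ with $\lambda,\lambda'\ge0$. By \eqref{claim}, $\chi(e,w_b)=\chi(w_b,e')=0$. Hence
$$N\lambda'=\lambda\chi(e,e)\le\lambda,\qquad N\lambda=\lambda'\chi(e',e')\le\lambda',$$
and so $\lambda=\lambda'$. Thus $v$ is proportional to $e+e'$. Since $k\ge3$, this contradicts \eqref{prim}.
\end{proof}

\subsection{The wall of $\mo_{\PP^2}$}\label{examples}
Let $n\ge2$ and take $\rho=-s_0=n-\frac12$. This is the wall $\theta_0=(1-n,0,n)$ of \cite{O2}. The lattice $\Lambda_W$ has basis $e=[\mo]$ and $\ell=[\mo_L(1-n)]$, where $L$ is a line, and
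$$\chi(e,e)=1,\quad\chi(\ell,\ell)=-1,\quad\chi(e,\ell)=2-n,\quad\chi(\ell,e)=-1-n.$$
Both classes have $c_1+r=1$, so none of their walls meets the line $s=-1$. As $W$ meets this line, the sheaves $\mo$ and $\mo_L(1-n)$ are $W$-stable. By \eqref{h}, every object of $\PW$ satisfies
\begin{equation}\label{cone}
c_1\ge0,\qquad c_1+(2n-1)r\ge0.
\end{equation}

First let $v=re+\ell$, the class with Chern classes $(r,1,n)$. Exactly one stable factor of a point of $M_0$ has $c_1=1$. The others have classes in $\Z_{>0}e$, so they are isomorphic to $\mo$. Hence the types are $\tau_i=\{(v-ie,1),(e,i)\}$, with the second pair omitted for $i=0$. By \eqref{exts}, $M_\pm^{\tau_i}=M_\pm^i$. By \S\ref{grass}, $M_+^i$ and $M_-^i$ are Grassmann bundles over $M_0^s(v-ie)$, with fibres $Gr(n-r+i-2,i)$ and $Gr(n-r+i+1,i)$. This gives Theorem~\ref{ohk}.

Next let $v=e+m\ell$, where $n\ge4$ and $1\le m<2n-1$. This is the class of $I_Z(m)$ for $Z$ of length $\binom m2+mn$. Let $\tau$ be the type of $\mo\oplus\bigoplus_{j=1}^m\mo_{L_j}(1-n)$ with distinct lines $L_j$. It satisfies \eqref{many}. The $+$-admissible words are those ending in $e$, and they have $\Omega=-3m$. By Proposition~\ref{comp} and \eqref{D}, each of $N_\pm(\tau)$ has $m!$ components, and
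$$2\dim N_+(\tau)+4m=d-\dim M_0^\tau .$$
Since $|\tau|=m+1$, equality holds in (3).

This wall is a flip. Indeed, by \eqref{cone} all stable factors have non-negative rank. So a type of length two consists of $e+j\ell$ and $(m-j)\ell$ with $0\le j<m$, and its stratum in $M_-$ has codimension $p_+=(m-j)(n-2+j)\ge2$. By (5), $f_-$ contracts no divisor. This completes the proof of Main Theorem~\ref{main}.

\subsection{The first flip}
We prove Corollary~\ref{first}. The first wall was found in \cite{CH}, and the next lemma adapts the argument given there. Let $v$ have Chern classes $(r,c_1,n)$, and write $\mu'=a/b$ in lowest terms, so that $bc_1-ar=1$. By \cite{DL}, $w$ is the class of a stable sheaf.

Let $W$ be the semicircle with $v,w\in\Lambda_W$. Its centre and radius are given by
\begin{equation}\label{centre}
s_0=\frac{\ch_2(v)/r(v)-\mu'^2/2+\Delta(w)}{\mu(v)-\mu'},\qquad\rho^2=(\mu'-s_0)^2-2\Delta(w).
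\end{equation}
As $n\to\infty$, we have $\rho\to\infty$, and the right endpoint $s_0+\rho\le\mu'$ tends to $\mu'$. In particular, stable sheaves of class $w$ are $W$-stable for $n\gg0$.

\begin{lemm}\label{sub}
Let $n\gg0$, and let $E$ be a stable sheaf of positive rank and class $v-iw$, where $i\ge0$. Then $E$ is a $-$-stable object of $\PW$. Its proper non-zero subobjects have classes in $\Z_{>0}w$ and rank at most $r(E)$.
\end{lemm}
\begin{proof}
We may assume that $E$ is not $W$-stable. Let $W'$ be the outermost semicircle on which $E$ is strictly semistable. It equals $W$ or lies outside $W$. We mark its data with primes. Let $F$ be a proper non-zero subobject of $E$ in $\mathcal P_{W'}$. Then $F$ is a torsion free sheaf and $\mu(F)<\mu(E)$.

If $r(F)>r(E)$, then \eqref{h} for $F$ and $E/F$ gives $h'(E)\ge\rho'(r(E)+2)$. But $h'(E)-\rho'r(E)=r(E)(\mu(E)-s_0'-\rho')$ is bounded above independently of $n$, and $\rho'\ge\rho$ is large. So $r(F)\le r(E)$.

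The Harder--Narasimhan slopes of $F$ are at least $s_0'+\rho'\ge s_0+\rho$ and have denominators at most $r$. For large $n$ they are therefore at least $\mu'$. Since $bc_1(E)-a\,r(E)=1$, no fraction strictly between $\mu'$ and $\mu(E)$ has denominator at most $r(E)$. Hence $F$ is slope semistable of slope $\mu'$. Its slope stable factors show that $\Delta(F)\ge\Delta(w)$. The formula for the centre in \eqref{centre}, applied to the pairs $([E],[F])$ and $([E],w)$, gives $s_0'\ge s_0$. Outer semicircles have smaller centres, so $W'=W$ and $\Delta(F)=\Delta(w)$.
\end{proof}

So the projective variety $M_{\PP^2}(r,c_1,n)$ is open in $M_-$, and equals it by Lemma~\ref{irr}. The type of any of its points consists of one pair $(v-iw,1)$, with $i\,r(w)\le r$, and of multiples of $w$ adding up to $iw$. The numbers $\chi(w,v)$ and $\chi(v,w)$ tend to $-\infty$ with $n$. So for $n\gg0$ the vertex $v-iw$ is joined to each other vertex $j$ by more than $m_j$ arrows in each direction. A general representation is then simple. Hence $M_0^s\ne\emptyset$, all types are of this kind by (4), and $f_-$ contracts no divisor by (5). The semicircle $W$ is an actual wall, by Lemma~\ref{sub} for $v-w$ if $r>1$, and by \S\ref{examples} if $r=1$.

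If $2r(w)>r$, then $i\le1$. If $w$ is exceptional, no multiple $jw$ with $j\ge2$ is the class of a stable object, because $\chi(jw,jw)>1$. In both cases all types with $|\tau|\ge2$ have the form \eqref{special}.

Otherwise $w$ is not the class of a line bundle, so $b>1$. As $b$ divides $r(w)$ and is prime to $r$, the class $v-2w$ has positive rank. For $n\gg0$ there is a stable sheaf $E'$ of this class, and $E'\in\PW$ by Lemma~\ref{sub}. Adding two non-isomorphic stable sheaves of class $w$ to $E'$ gives a type with $l\ge3$. The criterion now follows from (6).

If $b\le2$, then $w$ is the class of a twist of $\mo$ or of $T_{\PP^2}$. So failure requires $r>2b\ge6$. For $(r,c_1)=(7,5)$ we have $\mu'=2/3$. By \cite{DL}, $w$ then has rank $3$ and $\Delta(w)=5/9$, so it is not exceptional. This proves Corollary~\ref{first}.

\subsection{Cohomology of flips}
We prove Corollary~\ref{ic}. Stratify $\overline M_+$ by the classes and multiplicities of the $+$-stable factors. By Luna's theorem, $\overline M_+$ is \'etale locally a product along each stratum $Z$. So $IC_{\overline M_+}|_Z$ lies in degrees at most $-\dim Z$, and in strictly smaller degrees unless $Z=M_+^s$.

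For $y\in M_0$ put $Z_y=Z\cap f_+^{-1}(y)$. We claim that
\begin{equation}\label{semi}
\dim\{y\mid\dim Z_y=e\}\le\dim Z-2e\qquad(e\ge0).
\end{equation}
For $Z=M_+^s$ this follows from (3), and the inequality is strict if we restrict to $y\notin M_0^s$. Any other stratum is the quotient by a finite group of an open subset of some product $\prod_iM_+^s(v_i)$. The map from this product to $M_0$ factors as
$$\prod_iM_+^s(v_i)\to\prod_iM_0(v_i)\to M_0(v).$$
The first map satisfies \eqref{semi} because each factor does. The second takes direct sums with multiplicities, so it has finite fibres. This proves the claim.

If $H^a_c(Z_y,IC_{\overline M_+})\ne0$, then $a\le2\dim Z_y-\dim Z$, with strict inequality unless $Z=M_+^s$. Put $\mathcal K=Rf_{+*}IC_{\overline M_+}$. By \eqref{semi} and proper base change, the support of $\mathcal H^a(\mathcal K)$ outside $M_0^s$ has dimension less than $-a$. The complex $\mathcal K$ is self-dual and restricts to $\Q[d]$ on $M_0^s$. These properties characterize $IC_{\overline M_0}$.

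Now let $v$ be primitive, and let $\Gamma\subset M_+\times_{M_0}M_-$ be the closure of $M_0^s$. The composite ${}^t\Gamma\circ\Gamma$ is represented by a $d$-cycle on $M_+\times_{M_0}M_+$, which over $M_0^s$ is the diagonal with multiplicity one. By (3), the rest of this fibre product has dimension less than $d$. So ${}^t\Gamma\circ\Gamma$ is the diagonal, which proves Corollary~\ref{ic}.

\subsection{Other surfaces}
We prove Theorem~\ref{surf}. Since $K_X\cdot H<0$, Serre duality gives $\Ext^2(E,F)=0$ for semistable sheaves of equal slope. So $M_H(v)$ is a good quotient $\pi\colon R\to R/\!/G$ of a smooth open subset of a Quot scheme. The normal space to a closed orbit is again $\Ext^1(E,E)=R_\tau$. The form $\omega(u,w)=\chi(u,w)-\chi(w,u)$ is $r\wedge(-K_X\cdot c_1)$. Hence \eqref{D} and \eqref{area} hold with $h=r$, by the same proof.

The proper non-zero direct summands of polystable sheaves of class $v$ have finitely many numerical classes $z$, and none is proportional to $v$. Perturbing and rescaling $-\omega(\,\cdot\,,v)$, we find an integral linear form $\vartheta$ with $\vartheta(v)=0$ such that, for all these $z$,
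$$\vartheta(z)\ne0,\qquad\text{and}\qquad\vartheta(z)>0\ \Longrightarrow\ \omega(z,v)\le0.$$
After a further rescaling, $\vartheta=\chi(\,\cdot\otimes\eta)$ for some $\eta\in K(X)$. Let $\mathcal L$ be the determinant line bundle of $\eta$ on $R$ \cite[\S8.1]{HL}, and put $M_\vartheta=\Proj_{M_H(v)}\bigoplus_a(\pi_*\mathcal L^a)^G$.

At a polystable point, $G_\tau$ acts on the fibre of $\mathcal L$ by $\prod\det_j^{\vartheta(u_j)}$. By reductivity, on a small saturated slice $\mathcal L$ is the trivial bundle twisted by this character. So Proposition~\ref{local} holds for $M_\vartheta$ and $\vartheta$-stability. All $\vartheta$-semistable representations in $R_\tau$ are stable, so $M_\vartheta$ is smooth of pure dimension $d$. The words of the nilpotent ones have $\Omega\le0$ by \eqref{area}. By \eqref{D}, a non-empty fibre $N$ over a stratum $S$ of type $\tau$ satisfies
$$2\dim N+|\tau|-1\le d-\dim S.$$
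Hence the stable locus of $M_H(v)$ is dense in $M_\vartheta$, and $M_\vartheta$ is a small resolution of its closure.

\appendix
\section{Proof of Proposition~\ref{mod}}

\subsection{Quiver hearts}
We follow \cite{O1,ABCH}. For $q\in\Z$ put
$$\A_q=\langle\mo(q-1)[2],\mo(q)[1],\mo(q+1)\rangle,\qquad U_q=\{(s-q)^2+t^2<1\}.$$
The category $\A_q$ is the heart of a bounded t-structure and is equivalent to the category of $B$-modules. Suitable shifts of line bundles are stable for all $(s,t)$ \cite{ABCH}.

Let $(s,t)\in U_q$. Then $\mo(q+1)\in\B_s$ has $\nu_{s,t}>q$, and $\mo(q-1)[1]\in\B_s$ has $\nu_{s,t}<q$. If $s<q$, then $\mo(q)\in\B_s$ has $\nu_{s,t}<q$. If $s\ge q$, then $\mo(q)[1]\in\B_s$ has $\nu_{s,t}>q$. So the tilt $\langle\B_s^{\nu\le q}[1],\B_s^{\nu>q}\rangle$ contains $\A_q$. Both are hearts, so they are equal.

After a rotation of the central charge, Bridgeland stability is therefore King stability in $\A_q$. If $W$ meets $U_q$, the $\theta_0$-semistable objects of $\A_q$ form $\PW$ when $s_0>q$, and $\PW[1]$ when $s_0\le q$. Here $\theta_0$ is an equation of $\Lambda_W$ with the appropriate sign. The semicircle $W$ meets $U_q$ whenever one of its endpoints is at distance less than $1$ from $q$. This proves (1).

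\subsection{Vanishing of higher Ext groups}
Let $E,F\in\PW$ and $i\ge2$. If $\rho>3/2$, then $W$ meets its translate by $-3$. At the common point, $F$ and $E(-3)$ are semistable objects of one heart, with $\nu_{s,t}$ equal to $s_0$ and $s_0-3$. So $\Ext^i(E,F)\cong\Hom(F,E(-3)[2-i])^\vee=0$.

If $\rho\le3/2$, put $q'=\lceil s_0+\rho\rceil$. Put $q=\lfloor s_0-\rho\rfloor$ if $\rho\le1$, and $q=\lceil s_0-\rho\rceil$ otherwise. Then $q<s_0\le q'$ and $q'-q\le3$, and we have $F\in\A_q$ and $E\in\A_{q'}[-1]$. It is enough to check that, for $a,b\in\{-1,0,1\}$, the group
$$\Hom\bigl(\mo(q'+a)[-a],\mo(q+b)[1-b+i]\bigr)=H^{1+i+a-b}\bigl(\mo(q-q'+b-a)\bigr)$$
vanishes. The cohomological degree is at least $1$. If it equals $2$, then $b-a=i-1\ge1$, so the line bundle has degree at least $-2$. Hence the group is zero in all cases, which proves (2).

\end{document}
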